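\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\numberwithin{equation}{section}

\def\dc{\mathrm{dd^c}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathsf{F}}
\def\g{\mathsf{g}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\one{\mathbf{1}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title{The volume condition on principal torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The numerical description of Hermitian null loci rests on a volume condition: the Monge--Amp\`ere masses of Hermitian metrics should be bounded above and away from zero. We decide when this condition holds on principal torus bundles over projective manifolds whose Chern class is of type $(1,1)$, a class which contains all simply connected compact homogeneous complex manifolds. In every dimension, the condition is equivalent to the vanishing of explicit cup products. For elliptic bundles over surfaces, each of the two bounds is equivalent to a sign condition on one intersection number. In particular, neither bound is stable under small deformations.
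\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold, the Monge--Amp\`ere mass of a K\"ahler form depends only on its class. This fact underlies the numerical criteria of Demailly--P\u aun \cite{DP04} and Collins--Tosatti \cite{CT15}. On a compact Hermitian manifold $(X,\omega)$ of dimension $n$ the mass varies, and Guedj and Lu \cite{GL22} introduced
\[
v_+(X,\omega)=\sup_{u}\int_X(\omega+\dc u)^n,\qquad v_-(X,\omega)=\inf_{u}\int_X(\omega+\dc u)^n,
\]
where $u$ runs over the smooth functions with $\omega+\dc u>0$. They asked whether $v_+$ is always finite and $v_-$ always positive; neither property depends on $\omega$. Such bounds are the standing hypothesis for transferring K\"ahler positivity theory to the Hermitian setting \cite{GL22,BGL25}. In particular, Dang \cite{Dan24} describes the non-Hermitian locus of a nef form numerically, and deduces a Nakai--Moishezon criterion, under the \emph{volume condition}
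\begin{equation}\tag{$H_X$}\label{H}
v_+(X,\omega)<+\infty\quad\text{and}\quad v_-(Y,\omega|_Y)>0
\end{equation}
for every closed submanifold $Y\subset X$ of positive dimension.

Several sufficient conditions are known. The bounds hold on surfaces and in the Fujiki class \cite{GL22}, and whenever $\dc\omega=\dc\omega^2=0$. On threefolds, Angella, Guedj and Lu \cite{AGL23} showed that $\dc\omega\geq 0$ gives the upper bound and that $\dc\omega\leq0$ gives the lower bound. In the other direction, Xia and Zhang \cite{XZ26} recently proved that $v_+=+\infty$ on a Hopf threefold. The problem is therefore to decide \emph{which} manifolds satisfy \eqref{H}. The purpose of this paper is to solve it for one of the main classes of non-K\"ahler manifolds.

Let $T=V/\Lambda$ be a compact complex torus of dimension $r\geq1$, and let $\pi\colon X\to B$ be a holomorphic principal $T$-bundle over a connected projective manifold. Its Chern class lies in $H^2(B,\Lambda)$, so it defines a linear map
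\[
c\colon V^*\longrightarrow H^2(B,\C)
\]
on the space of complex linear forms on $V$. We say that the Chern class is \emph{of type $(1,1)$} if $c$ takes values in $H^{1,1}(B)$. This is automatic when $H^{2,0}(B)=0$. The class of such bundles thus contains the classical Hopf and Calabi--Eckmann manifolds and, by Wang's theorem \cite{Wan54}, every simply connected compact homogeneous complex manifold that is not a flag manifold.

\begin{bigthm}\label{thmA}
Let $X\to B$ be a holomorphic principal torus bundle over a projective manifold, with Chern class of type $(1,1)$. The following are equivalent:
\begin{enumerate}
\item $X$ satisfies the volume condition \eqref{H};
\item $c(\ell)\cup\overline{c(\ell)}=0$ in $H^4(B,\C)$ for every $\ell\in V^*$.
\end{enumerate}
These conditions force $c$ to have rank at most one. When the fibre is an elliptic curve, they hold if and only if $X$ carries a Hermitian metric with $\dc\omega=0$.
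\end{bigthm}

The main work concerns bundles over a surface, where we can tell which bound breaks down. In that case we consider the Hermitian form
\[
Q(\ell)=\int_B c(\ell)\cup\overline{c(\ell)},\qquad \ell\in V^*.
\]

\begin{bigthm}\label{thmB}
In the setting of Theorem~\ref{thmA}, assume that $\dim B=2$.
\begin{enumerate}
\item If $Q$ takes a positive value, then $v_+(X,\omega)=+\infty$.
\item If $Q\leq0$ and $Q\not\equiv0$, then $v_-(X,\omega)=0$.
\item If the fibre is an elliptic curve, then
\begin{align*}
v_+(X,\omega)<+\infty&\iff Q\leq0\iff X\text{ has a Hermitian metric }\omega'\text{ with }\dc\omega'\geq0,\\
v_-(X,\omega)>0&\iff Q\geq0\iff X\text{ has a Hermitian metric }\omega'\text{ with }\dc\omega'\leq0.
\end{align*}
\end{enumerate}
\end{bigthm}

Part (3) says that, on these threefolds, both sufficient conditions of \cite{AGL23} are also necessary. The example of \cite{XZ26} is the case of a Hopf fibration over $\mathbb{P}^2$. Part (2) shows that the equivalence in \cite{Dan24} between bigness of a nef form and positivity of its lower volume needs a hypothesis on $X$: without one, it fails for Hermitian metrics themselves. We record some further consequences.

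\begin{bigcor}\label{corC}
\begin{enumerate}
\item For $\Im\tau>0$, let $X_\tau\cong S^3\times S^3$ be the Calabi--Eckmann threefold, that is, the quotient of $(\C^2\setminus\{0\})^2$ by the action $t\cdot(z,z')=(e^tz,e^{\tau t}z')$ of $\C$. Then $v_+(X_\tau)<+\infty$ if and only if $\Re\tau\geq0$, and $v_-(X_\tau)>0$ if and only if $\Re\tau\leq0$. Hence neither bound is open under deformation.
\item Let $S_1,S_2$ be principal elliptic bundles over compact curves, with nonzero Chern classes. Then $S_1$ and $S_2$ satisfy the volume condition and $S_1\times S_2$ is pluriclosed, but $v_+(S_1\times S_2)=+\infty$.
\item A compact connected semisimple Lie group with a left-invariant complex structure satisfies the volume condition if and only if it has rank two and admits a bi-invariant metric which is Hermitian.
\end{enumerate}
\end{bigcor}

Let us describe the proof of Theorem~\ref{thmB}. Two ideas are taken from Xia and Zhang \cite{XZ26}. The mass is governed by a Dirichlet energy along the fibres, and this energy can be made large by truncating a fibrewise logarithmic pole at a depth which varies over the base. Their construction uses the heat flow and the radial symmetry of $\mathbb{P}^2$, and no such symmetry is available here.

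We trivialize the bundle outside an ample divisor $D$ and study a discrete Laplace equation on the dual graph of $D$. Its total source is $Q(\ell)$. The solution produces an exhaustion of $B\setminus D$ whose complex Hessian, up to a term of rank one, has the sign of $Q(\ell)$ (Proposition~\ref{prop:Psi}). With this exhaustion, a pole of total weight $1/R$ can be given depth $R\log R$, so that its energy is of order $\log R$. When $Q(\ell)>0$ we obtain potentials of unbounded mass. When $Q(\ell)<0$ we obtain obstacles of small mass, which contradict $v_->0$. The use of a lower volume bound to control functions below an obstacle follows Guedj and Lu \cite{GL22}, and we approximate envelopes as in Berman \cite{Ber19}. A general torus has no hypersurfaces, so the poles are placed along long pieces of a Diophantine hyperplane.

Our results do not cover Chern classes with a nonzero $(2,0)$-part. They also leave open the conjecture of Demailly and P\u aun \cite[Conjecture 0.8]{DP04} on nef classes of positive self-intersection. They do show that the volume condition, under which that conjecture is known \cite{GL22}, is a strong restriction.

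\medskip
The paper is organized as follows. Sect.~\ref{sect:prelim} collects the preliminaries and the energy identity. In Sect.~\ref{sect:suff} we prove the volume bounds. In Sect.~\ref{sect:aux} we construct auxiliary functions on the base and on the fibre, and we use them in Sect.~\ref{sect:B} to prove Theorem~\ref{thmB}. Theorem~\ref{thmA} and Corollary~\ref{corC} are proved in Sect.~\ref{sect:A}.

\subsection*{Notation}
We write $\dc=i\partial\bar\partial$ and $\omega_u=\omega+\dc u$, and we let $\cH(\omega)$ be the set of smooth functions $u$ with $\omega_u>0$. For a $(1,0)$-form $\zeta$, the symbol $|\zeta|^2$ denotes the \emph{form} $i\zeta\wedge\bar\zeta$; for a $V$-valued form we sum over the components in a fixed basis. Pull-backs by $\pi$ are omitted. The letters $C$ and $c_0$ denote positive constants which may change from line to line and never depend on the large parameter $R$.

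\section{Preliminaries}\label{sect:prelim}

\subsection{Monge--Amp\`ere volumes}
We shall use the following known results.

\begin{theorem}\label{thm:known}
Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$.
\begin{enumerate}[label=(\roman*)]
\item \cite[Proposition 3.2]{GL22} Each of the conditions $v_+(X,\omega)<+\infty$ and $v_-(X,\omega)>0$ is independent of $\omega$.
\item \cite[Theorem A]{AGL23} If $v_+(X,\omega)<+\infty$, then $v_+(Y,\omega|_Y)<+\infty$ for every closed submanifold $Y\subset X$.
\item \cite{Che87} For every $\lambda>0$ and every smooth positive volume form $\mu$, there is $u\in\cH(\omega)$ with $\omega_u^n=e^{\lambda u}\mu$.
\end{enumerate}
\end{theorem}

We also use some standard properties of quasi-psh functions \cite[Chapter I]{Dem12}, \cite{GZ17}. There is a constant $C$ such that
\begin{equation}\label{eq:L1}
\|u-\sup\nolimits_X u\|_{L^1(X)}\leq C\qquad\text{for all }u\in\cH(\omega).
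\end{equation}
If $\gamma$ is a continuous real $(1,1)$-form, $\dc f_1\geq\gamma$ near $\{f_1\geq f_2\}$, and $\dc f_2\geq\gamma$ near $\{f_2\geq f_1\}$, then $\dc\max(f_1,f_2)\geq\gamma$.

Finally, let $f$ be a real Lipschitz function on an annulus $\{s_1\leq|z|\leq s_2\}\subset\C$, and let $m(s)$ be its mean on the circle $|z|=s$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:annulus}
|m(s_2)-m(s_1)|^2\leq\frac2\pi\log\frac{s_2}{s_1}\int_{s_1<|z|<s_2}\Big|\frac{\partial f}{\partial z}\Big|^2\,dA.
\end{equation}

\subsection{Torus bundles}
From now on $\pi\colon X\to B$ is as in Theorem~\ref{thmA}. We put $d=\dim B$ and $n=d+r$, and we fix a K\"ahler form $\omega_B$ on $B$ with $\int_B\omega_B^d=1$.

\begin{lemma}\label{lem:bundle}
There are vectors $a_0,\dots,a_{2r}\in\frac1{2\pi i}\Lambda$, pairwise linearly independent over $\R$, and very ample line bundles $H_0,\dots,H_{2r}$ with transition functions $g^j_{\alpha\beta}$, such that $X$ is obtained by gluing the sets $U_\alpha\times T$ according to
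\[
w_\alpha=w_\beta+\sum_ja_j\log g^j_{\alpha\beta}\pmod\Lambda.
\]
In particular, $c(\ell)=2\pi i\sum_j\ell(a_j)\,c_1(H_j)$.
\end{lemma}

\begin{proof}
Let $2\pi ia_1,\dots,2\pi ia_{2r}$ be a basis of $\Lambda$. The coordinates of the Chern class in this basis are integral classes of type $(1,1)$, because every real linear form on $V$ is the real part of a complex one. They are therefore the Chern classes of line bundles $L_1,\dots,L_{2r}$.

These line bundles define a $T$-bundle through the homomorphism $(t_j)\mapsto\sum a_j\log t_j$, and this bundle has the same Chern class as $X$. The two bundles thus differ by an element of $H^1(B,\mathcal O)\otimes V$, which we can write as $\sum f_j\otimes a_j$. After twisting $L_j$ by $\exp f_j$, they coincide. It remains to set $a_0=-(a_1+\dots+a_{2r})$, to choose $H_0$ sufficiently ample, and to put $H_j=L_j\otimes H_0$.
\end{proof}

Choose Hermitian metrics on the $H_j$ with local weights $\phi_{j,\alpha}$ and positive curvature forms $\omega_j=\dc\phi_{j,\alpha}$. Then
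\[
\vartheta=dw_\alpha-\sum_ja_j\,\partial\phi_{j,\alpha}
\]
is a global $T$-invariant $V$-valued $(1,0)$-form on $X$. It satisfies
\[
d\vartheta=-i\F,\qquad \F=\sum_ja_j\omega_j.
\]
For $\ell\in V^*$, the form $\F(\ell)=\sum\ell(a_j)\omega_j$ represents $-ic(\ell)$. We fix a basis $\ell_1,\dots,\ell_r$ of $V^*$ and write $\vartheta_a=\ell_a(\vartheta)$ and $\F_a=\F(\ell_a)$. Since $\partial\vartheta_a=0$ and $\bar\partial\vartheta_a=-i\F_a$, we have
\begin{equation}\label{eq:ddc}
\dc(i\vartheta_a\wedge\bar\vartheta_b)=-\F_a\wedge\bar\F_b.
\end{equation}

\subsection{The vertical energy}\label{sect:energy}
Assume here that $d=2$, and put $\Omega_0=|\vartheta_1|^2\wedge\dots\wedge|\vartheta_r|^2$. For a Lipschitz function $u$ on $X$, let $\partial_Tu\in V^*$ be its $(1,0)$-derivative along the fibres, and set
\[
\cQ(u)=\int_XQ(\partial_Tu)\,\omega_B^2\wedge\Omega_0.
\]
For the Hopf threefold, the next lemma is a form of the mass identity of \cite{XZ26}.

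\begin{lemma}\label{lem:energy}
Let $\omega$ be a Hermitian metric on $X$. There is $C>0$ such that
\[
-C\leq\cQ(u)\leq C+C\,v_+(X,\omega)\qquad\text{for all }u\in\cH(\omega).
\]
\end{lemma}

\begin{proof}
Let $\Omega_{ab}$ be the $(r-1,r-1)$-forms with constant coefficients in the $\vartheta$'s and $\bar\vartheta$'s defined by $i\vartheta_{a'}\wedge\bar\vartheta_{b'}\wedge\Omega_{ab}=\delta_{aa'}\delta_{bb'}\Omega_0$. By \eqref{eq:ddc},
\[
\dc\Omega_0=-\sum\F_a\wedge\bar\F_b\wedge\Omega_{ab}.
\]
Put $Q_{ab}=\int_B\F_a\wedge\bar\F_b$. Solving Laplace equations on $B$, we find a Hermitian matrix of functions $(h_{ab})$ with
\[
\dc(h_{ab}\,\omega_B)=\F_a\wedge\bar\F_b-Q_{ab}\,\omega_B^2.
\]
Adding a constant multiple of the identity, we may assume that $(h_{ab})$ is positive definite. Then
\begin{equation}\label{eq:Omega}
\Omega=\Omega_0+\sum h_{ab}\,\omega_B\wedge\Omega_{ab}
\end{equation}
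is a strongly positive $(r,r)$-form. Forms of degree greater than four on $B$ vanish, so $\dc\Omega=-\sum Q_{ab}\,\omega_B^2\wedge\Omega_{ab}$. Stokes' theorem now gives
\begin{equation}\label{eq:stokes}
\int_X\Omega\wedge(\dc u)^2=-\int_X|\partial u|^2\wedge\dc\Omega=\cQ(u).
\end{equation}
Therefore
\[
\int_X\Omega\wedge\omega_u^2=\int_X\Omega\wedge\omega^2+2\int_Xu\,\dc(\Omega\wedge\omega)+\cQ(u).
\]
The first two terms on the right are bounded, by \eqref{eq:L1}. The left-hand side is nonnegative, and it is at most
\[
C\int_X\omega^{n-2}\wedge\omega_u^2\leq C\int_X(\omega+\omega_u)^n=2^nC\int_X\omega_{u/2}^n\leq2^nC\,v_+(X,\omega).\qedhere
\]
\end{proof}

\section{Volume bounds}\label{sect:suff}

We first prove the implication $(2)\Rightarrow(1)$ of Theorem~\ref{thmA}. The dimension of $B$ is arbitrary here.

\begin{proposition}\label{prop:suff}
Assume that $c(\ell)\cup\overline{c(\ell)}=0$ for all $\ell\in V^*$. Then $c$ has rank at most one, and $X$ satisfies \eqref{H}. If moreover $r=1$, then $X$ carries a pluriclosed metric.
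\end{proposition}

\begin{proof}
If $d=1$, the claim about the rank is trivial. If $d\geq2$, the image of $c$ is isotropic for the Hermitian form $\gamma\mapsto\int_B\gamma\wedge\bar\gamma\wedge\omega_B^{d-2}$ on $H^{1,1}(B)$. This form has signature $(1,h^{1,1}-1)$, so the image has dimension at most one.

Choose the basis of $V^*$ so that $c(\ell_a)=0$ for $a\geq2$. The $\partial\bar\partial$-lemma gives functions $f_a$ for $a\geq 2$, and a real $(1,1)$-form $\Theta$ on $B$, with
\[
\F_a=\dc f_a,\qquad\F_1\wedge\bar\F_1=\dc\Theta.
\]
The forms $\vartheta_a+\partial f_a$ are closed for $a\geq2$. We set
\[
\kappa=\omega_B+\sum_{a\geq2}|\vartheta_a+\partial f_a|^2,\qquad\beta=|\vartheta_1|^2.
\]
Then $\kappa$ is closed and semipositive, $\beta^2=0$, and $\dc(\beta+\Theta)=0$ by \eqref{eq:ddc}. Fix $C_0>0$ with $-C_0\omega_B\leq\Theta\leq C_0\omega_B$. If $r=1$, then $\beta+\Theta+2C_0\omega_B$ is a pluriclosed metric.

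We verify \eqref{H} for the Hermitian metric $\omega=\kappa+\varepsilon\beta$, where $\varepsilon=1/(8nC_0)$. Let $Y\subset X$ be a connected closed submanifold of dimension $k\geq1$, and let $u\in\cH(\omega|_Y)$. The form $\gamma=\kappa+\dc u$ on $Y$ is closed, and
\[
\gamma^j=\omega_u^j-j\varepsilon\,\beta\wedge\omega_u^{j-1},\qquad\beta\wedge\gamma^j=\beta\wedge\omega_u^j.
\]
Put
\[
K=\int_Y\kappa^k\geq0,\qquad J_j=\int_Y\beta\wedge\kappa^{k-1-j}\wedge\omega_u^j\geq0\quad(0\leq j<k).
\]
Neither $K$ nor $J_0$ depends on $u$. By Stokes' theorem,
\begin{equation}\label{eq:mixed}
\int_Y\kappa^{k-j}\wedge\omega_u^j=K+j\varepsilon J_{j-1}\qquad(1\leq j\leq k).
\end{equation}
Since $\beta+\Theta$ is $\dc$-closed, we also have, for $1\leq j<k$,
\[
J_j-J_0=\int_Y\Theta\wedge\kappa^{k-1}-\int_Y\Theta\wedge\kappa^{k-1-j}\wedge\big(\omega_u^j-j\varepsilon\,\beta\wedge\omega_u^{j-1}\big).
\]
Using $\pm\Theta\leq C_0\kappa$ and \eqref{eq:mixed}, we get
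\begin{equation}\label{eq:rec}
|J_j-J_0|\leq2C_0K+2C_0j\varepsilon J_{j-1}\leq2C_0K+\tfrac14J_{j-1}.
\end{equation}
By induction, all the $J_j$ are bounded independently of $u$. Hence so is $\int_Y\omega_u^k=K+k\varepsilon J_{k-1}$.

If $K>0$, this mass is at least $K$. If $K=0$, then $k\varepsilon J_0=\int_Y\omega^k>0$, and \eqref{eq:rec} gives $J_0/2\leq J_j\leq2J_0$ by induction. In both cases $v_-(Y,\omega|_Y)>0$.
\end{proof}

The volume bounds in the next proposition are instances of the results of \cite{AGL23}. We include the short argument.

\begin{proposition}\label{prop:elliptic}
Assume that $d=2$ and $r=1$.
\begin{enumerate}[label=(\roman*)]
\item $X$ has a Hermitian metric with $\dc\omega'\geq0$ if and only if $Q\leq0$. In that case $v_+(X)<+\infty$.
\item $X$ has a Hermitian metric with $\dc\omega'\leq0$ if and only if $Q\geq0$. In that case $v_-(X)>0$.
\end{enumerate}
\end{proposition}

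\begin{proof}
Here the form \eqref{eq:Omega} is a $T$-invariant Hermitian metric $\omega=|\vartheta_1|^2+h\omega_B$, and $\dc\omega=-Q_{11}\omega_B^2$. For any Hermitian metric $\omega'$,
\[
\int_X\omega\wedge\dc\omega'=-Q_{11}\int_X\omega'\wedge\omega_B^2.
\]
The two equivalences follow.

Write $h=h_0+K$, where $h_0$ is fixed and the constant $K$ is larger than $5\|h_0\|_\infty$. Let $u\in\cH(\omega)$ and let $\bar u$ be its average over the fibres. Then $\gamma=h\omega_B+\dc\bar u$ is a positive form on $B$. Since $\dc\omega^2$ is $T$-invariant, Stokes' theorem and \eqref{eq:stokes} give
\[
\int_X\omega_u^3=\int_X\omega_{\bar u}^3+3\cQ(u)=3\Big(\int_T|\vartheta_1|^2\Big)\int_B\gamma^2+3\cQ(u).
\]
We have $\int_B\gamma\wedge\omega_B=\int_Bh\omega_B^2$, and therefore
\[
\Big|\int_B\gamma^2-\int_Bh^2\omega_B^2\Big|=2\Big|\int_Bh_0\omega_B\wedge(\gamma-h\omega_B)\Big|\leq4\|h_0\|_\infty\int_Bh\,\omega_B^2.
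\]
Thus $\int_B\gamma^2$ stays between two positive constants. As $\cQ(u)$ has the sign of $Q$, the volume bounds follow.
\end{proof}

\section{Two auxiliary functions}\label{sect:aux}

In this section and the next, $d=2$ and $\omega=\omega_B+|\vartheta|^2$. We fix a sign $\sigma\in\{+1,-1\}$ such that $\sigma Q$ takes a positive value.

\subsection{A trivialization and a linear form}\label{sect:setup}
Choose sections $s_j$ of $H_j$ whose zero sets $D_j$ are smooth connected curves, such that $D=\sum D_j$ has simple normal crossings. We normalize them by $\|s_j\|<1$. On $B^\circ=B\setminus D$ we put
\[
x_j=-\log\|s_j\|^2>0,\qquad\rho=\sum_jx_j,\qquad\g=\omega_B+\sum_j|\partial x_j|^2.
\]
Then $\dc x_j=\omega_j$, and $\rho$ is an exhaustion of $B^\circ$. At each point, all but the two largest of the $x_j$ are bounded by a fixed constant.

In adapted coordinates, $\g$ is comparable to $|dz_1/z_1|^2+|dz_2|^2$ near a smooth point of $D$, and to $|dz_1/z_1|^2+|dz_2/z_2|^2$ near a crossing. Hence
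\begin{equation}\label{eq:volumes}
\int_{\{\rho\leq s\}}\omega_B\wedge\g\leq Cs,\qquad\int_{\{\rho\leq s\}}\g^2\leq Cs^2\qquad(s\geq1).
\end{equation}

The expressions $w=w_\alpha-\sum a_j\log s_{j,\alpha}$ glue to a holomorphic map $\pi^{-1}(B^\circ)\to T$. This identifies $\pi^{-1}(B^\circ)$ with $B^\circ\times T$, and
\begin{equation}\label{eq:dw}
dw=\vartheta+\xi,\qquad\xi=\sum_ja_j\,\partial x_j.
\end{equation}

We now choose $\ell\in V^*$ with $\sigma Q(\ell)>0$ such that, writing $\alpha_j=\ell(a_j)$,
\begin{equation}\label{eq:generic}
\Im(\alpha_i\bar\alpha_j)\neq0\quad(i\neq j),\qquad|\ell(\lambda)|\geq c_0|\lambda|^{-r}\quad(\lambda\in\Lambda\setminus\{0\}).
\end{equation}
Both conditions hold for almost every $\ell$. For the first, $\Im(\ell(a_i)\overline{\ell(a_j)})$ is a nonzero real polynomial in $\ell$, because $a_i$ and $a_j$ are independent over $\R$. The second follows from the Borel--Cantelli lemma, since within a bounded set the inequality $|\ell(\lambda)|<|\lambda|^{-r}$ holds on a set of measure $O(|\lambda|^{-2r-2})$. We put
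\[
N=|\ell(\xi)|^2=\Big|\sum_j\alpha_j\partial x_j\Big|^2.
\]
This is a semipositive form on $B^\circ$ with $N^2=0$ and $N\leq C\g$.

Let $e\in V$ be the vector such that $p(e)=Q(p,\ell)/Q(\ell)$ for all $p\in V^*$, where $Q(\cdot,\cdot)$ is the sesquilinear form associated with $Q$. Then $\ell(e)=1$, and we write the points of $V$ as $w=ze+y$, with $z=\ell(w)\in\C$ and $y\in\ker\ell$. For a function $u$, we decompose $\partial_Tu=u_z\ell+u_y$, where $u_y(e)=0$. The two terms are $Q$-orthogonal, so
\begin{equation}\label{eq:split}
Q(\partial_Tu)=Q(\ell)\,|u_z|^2+Q(u_y).
\end{equation}
In such formulas $|u_z|$ and $|u_y|$ are ordinary norms. When $r=1$ the variable $y$ is absent, and is to be omitted below.

\subsection{An exhaustion of the base}
Let $O=[0,\infty)^{2r+1}\setminus\{0\}$. We denote by $e_i$ the coordinate vectors, and by $O_{ij}\subset O$ the closed face spanned by $e_i$ and $e_j$. Subscripts on $\Phi$ denote partial derivatives.

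\begin{lemma}\label{lem:Phi}
There is a smooth function $\Phi$ on $O$ with $\Phi(tx)=\Phi(x)+\log t$ for $t>0$, and with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $i\neq j$ and $x\in O_{ij}$, the Hermitian form $\sigma\sum_{l,m\in\{i,j\}}\Phi_{lm}(x)t_l\bar t_m$ is positive on the line $\{\alpha_it_i+\alpha_jt_j=0\}\subset\C^2$.
\item For every $i$, we have $\sigma\sum_j\Phi_j(e_i)\,(D_j\cdot D_i)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_{ij}\in(0,\pi)$ be the angle between $\alpha_i$ and $\alpha_j$, and put
\[
c_{ij}=\frac{(D_i\cdot D_j)\,|\Im(\alpha_j\bar\alpha_i)|}{\theta_{ij}}=c_{ji}>0,\qquad q_i=\Re\Big(\bar\alpha_i\sum_j\alpha_j\,(D_j\cdot D_i)\Big).
\]
The sum $q=\sum q_i$ equals $Q(\ell)/4\pi^2$, so $\sigma q>0$. The image of the Laplacian of a connected graph with positive conductances consists of the vectors with zero sum. We can therefore find real numbers $h_i$ such that
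\begin{equation}\label{eq:graph}
q_i+\sum_{j\neq i}c_{ij}(h_j-h_i)=\frac{q}{2r+1}\qquad\text{for all }i.
\end{equation}

On $O_{ij}$, let $\psi=\alpha_ix_i+\alpha_jx_j\in\C$, and let $\theta\in[0,\theta_{ij}]$ be the angle between $\alpha_i$ and $\psi$. For a small $\varepsilon>0$ we define
\[
\Phi^{ij}(x_i,x_j)=\log|\psi|+h_i+(h_j-h_i)\frac{\theta}{\theta_{ij}}+\sigma\varepsilon\,\theta(\theta-\theta_{ij}).
\]
This definition is symmetric in $i$ and $j$. On the $i$-th axis it gives $\Phi^i(x_i)=\log(|\alpha_i|x_i)+h_i$, whatever the value of $j$.

These functions extend to $O$. Near the $i$-th axis we use $\sum_{j\neq i}\Phi^{ij}(x_i,x_j)-(2r-1)\Phi^i(x_i)$. Near the interior of $O_{ij}$ we use $\Phi^{ij}(x_i,x_j)$, and away from the faces we use $\log\sum x_j$. Patching with a partition of unity which is homogeneous of degree zero, we obtain a function $\Phi$ with the required homogeneity that restricts to $\Phi^{ij}$ on each $O_{ij}$. Properties (a) and (b) involve only these restrictions.

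The vector field $\alpha_j\partial_{x_i}-\alpha_i\partial_{x_j}$ kills $\psi$, so it is a nonzero constant multiple of $\partial/\partial\bar\psi$. Hence (a) means that $\sigma\Delta_\psi\Phi^{ij}>0$. This holds because $\Delta_\psi\Phi^{ij}=2\sigma\varepsilon|\psi|^{-2}$.

Next, $\Phi_i(e_i)=1$, and for $j\neq i$,
\[
\Phi_j(e_i)=\Re\frac{\alpha_j}{\alpha_i}+\Big|\Im\frac{\alpha_j}{\alpha_i}\Big|\Big(\frac{h_j-h_i}{\theta_{ij}}-\sigma\varepsilon\theta_{ij}\Big).
\]
By \eqref{eq:graph}, it follows that $|\alpha_i|^2\sum_j\Phi_j(e_i)(D_j\cdot D_i)=q/(2r+1)+O(\varepsilon)$. Thus (b) holds when $\varepsilon$ is small.
\end{proof}

The next proposition is the step at which the sign of $Q$ enters the construction.

\begin{proposition}\label{prop:Psi}
There are a smooth function $\Psi$ on $B^\circ$ and constants $C,\rho_0>0$ such that, on $\{\rho\geq\rho_0\}$,
\[
|\Psi-\log\rho|\leq C,\qquad|\partial\Psi|^2\leq\frac{C}{\rho^2}\,\g,\qquad\sigma\,\dc\Psi\geq-\frac{C}{\rho^2}\,N.
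\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Phi}(b), the form $\sigma\sum_j\Phi_j(e_i)\omega_j$ has positive degree on the curve $D_i$. We solve a Laplace equation on $D_i$, extend the solution to $B$, and add a large multiple of $\sigma\|s_i\|^2$. This gives $\varphi_i\in\mathcal C^\infty(B)$ such that
\begin{equation}\label{eq:vertex}
\sigma\Big(\sum_j\Phi_j(e_i)\,\omega_j+\dc\varphi_i\Big)>0\quad\text{in a neighborhood of }D_i.
\end{equation}
Let $\chi_i$ be a smooth function on $O$, homogeneous of degree zero, which equals $1$ near the $i$-th axis and vanishes near the other axes. With $x=(x_0,\dots,x_{2r})$, we define
\[
\Psi=\Phi(x)+\frac1\rho\sum_i\chi_i(x)\varphi_i.
\]
The first two estimates follow from homogeneity. For the third, put $\hat x=x/\rho$ and write
\[
\dc\Psi=\frac{P_1}{\rho}+\frac{P_2+P_3}{\rho^2},
\]
where
\[
P_1=\sum_j\Phi_j(\hat x)\,\omega_j+\sum_i\chi_i(\hat x)\,\dc\varphi_i,\qquad P_2=\sum_{l,m}\Phi_{lm}(\hat x)\,i\partial x_l\wedge\bar\partial x_m.
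\]
The remainder $P_3$ consists of the terms in which the functions $\chi_i/\rho$, homogeneous of degree $-1$, are differentiated. It is a combination with bounded coefficients of the forms $\omega_j$, $\partial x_j\wedge\bar\partial\varphi_i$, their conjugates, and $\rho^{-1}\partial x_l\wedge\bar\partial x_m$. Hence, for every $\epsilon>0$ and for $\rho$ large,
\begin{equation}\label{eq:P3}
\sigma P_3\geq-\epsilon\,\g-C_\epsilon\,\omega_B.
\end{equation}

Fix a point with $\rho$ large, and let $x_i$ and $x_j$ be the two largest coordinates of $x$. The other coordinates are bounded, so $|\partial x_l|^2\leq C\omega_B$ for $l\neq i,j$, and $\hat x$ lies within $C/\rho$ of $O_{ij}$. By Lemma~\ref{lem:Phi}(a) and compactness,
\[
\sigma\sum_{l,m\in\{i,j\}}\Phi_{lm}(\hat x)\,t_l\bar t_m\geq c_0\big(|t_i|^2+|t_j|^2\big)-C\,|\alpha_it_i+\alpha_jt_j|^2.
\]
The terms of $P_2$ that involve another index are absorbed by the Cauchy--Schwarz inequality. We obtain a constant $c_2>0$ such that
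\begin{equation}\label{eq:P2}
\sigma P_2\geq c_2\,\g-C(N+\omega_B).
\end{equation}

If $\hat x$ is close enough to some $e_i$ and $\rho$ is large, then the point is close to $D_i$, and \eqref{eq:vertex} gives $\sigma P_1\geq c_1\omega_B$ for a fixed $c_1>0$. Otherwise two of the coordinates are at least $c_3\rho$, for a fixed $c_3>0$. The point is then close to a crossing of $D$, where $\omega_B\leq Ce^{-c_3\rho}\g$. Since $P_1\geq-C\omega_B$ and $P_1\leq C\omega_B$, in both cases
\begin{equation}\label{eq:P1}
\sigma P_1\geq c_1\omega_B-Ce^{-c_3\rho}\g.
\end{equation}
We add \eqref{eq:P3} with $\epsilon=c_2/2$, \eqref{eq:P2} and \eqref{eq:P1}, with their respective weights. This yields
\[
\rho^2\sigma\,\dc\Psi\geq(c_1\rho-C)\,\omega_B+\Big(\frac{c_2}2-C\rho e^{-c_3\rho}\Big)\g-CN,
\]
and the first two terms are nonnegative when $\rho$ is large.
\end{proof}

By the first estimate, we can fix $A>1$ such that, for all large $R$,
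\begin{equation}\label{eq:A}
\Psi\geq\log R+1\ \text{ on }\{\rho\geq AR\},\qquad\Psi\leq\log R-1\ \text{ on }\{\rho\leq R/A\}.
\end{equation}
We also fix a ball $B_0\Subset B^\circ$.

\subsection{A function on the fibre}
For large $R$ we set
\[
S=R^2,\qquad M=S^{2r-2},\qquad\delta=S^{-r-1},
\]
and we consider the following subsets of $V$:
\[
Z=\{|z|<1,\ |y|<S\},\qquad U=\{|z|<\delta,\ |y|<S\}.
\]
Counting lattice points by volume shows that the projection $\overline Z\to T$ is at most $CM$-to-one. By \eqref{eq:generic}, the projection $\overline U\to T$ is injective when $R$ is large. We regard $U$ as an open subset of $T$, with coordinates $(z,y)$.

\begin{lemma}\label{lem:Gamma}
For large $R$ there is a Lipschitz function $\Gamma\leq0$ on $T$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\dc\Gamma\geq-C|dw|^2$;
\item $\Gamma\geq-C\log R$ on $T\setminus U$;
\item $\Gamma\leq-R^2\log R$ on $\{|z|=\delta_1,\ |y|\leq S/2\}\subset U$, where $\log\delta_1^2=-MR^2\log R$;
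\item $\int_T|\Gamma_y|^2\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G(z)=\chi(z)\log|z|^2$, where $\chi$ is smooth, takes values in $[0,1]$, equals $1$ on $\{|z|\leq1/2\}$, and has compact support in the unit disc. Then $G\leq0$, $\dc G\geq-C|dz|^2$, and $G\geq\log|z|^2$ on the unit disc. Let
\[
\nu(y)=-MR^3\big(1-|y|^2/S^2\big)_+^{4r}.
\]
Since $MR^3=R^{4r-1}$, direct differentiation gives
\begin{equation}\label{eq:nu}
|\nabla\nu|\leq\frac{C}{R}\,(1+|\nu|),\qquad|\nabla^2\nu|\leq\frac C{R^2}\,(1+|\nu|),\qquad|\nabla^2\nu|\leq CM.
\end{equation}
The function $f=\max(G,\nu)$ on $V$ is Lipschitz and nonpositive, and it vanishes outside $Z$. We define
\[
\Gamma(w)=\frac1M\sum_{\lambda\in\Lambda}f(w+\lambda).
\]
Near any point, at most $CM$ terms of this sum are nonzero.

By \eqref{eq:nu}, $\dc f\geq-CM|dw|^2$ everywhere. At a point with $|z|>\delta$, either $G>\nu$ or $\nu\geq G\geq\log\delta^2\geq-C\log R$. In both cases $\dc f\geq-C|dw|^2$ nearby, again by \eqref{eq:nu}. A point of $T$ has at most one preimage in $\overline U$, so (i) follows. Property (ii) holds because $f\geq\log\delta^2$ outside $U$.

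On the set in (iii) we have $\nu\leq\log\delta_1^2$, so $\Gamma\leq f/M=-R^2\log R$. Finally, $f_y$ vanishes almost everywhere outside $\{G<\nu\}\subset\{|z|^2<e^\nu\}$. Therefore
\[
\int_T|\Gamma_y|^2\leq\frac{C}{M}\int_V|f_y|^2\leq\frac CM\int_{|y|<S}|\nabla\nu|^2e^\nu\leq C.\qedhere
\]
\end{proof}

\section{Failure of the volume bounds}\label{sect:B}

In this section we prove Theorem~\ref{thmB}. Part (3) follows from parts (1) and (2) together with Proposition~\ref{prop:elliptic}.

\subsection{The upper volume}

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
We take $\sigma=+1$ in Sect.~\ref{sect:aux}. By Lemma~\ref{lem:energy}, it suffices to show that $\cQ$ is unbounded above on $\cH(\omega)$. We proceed in three steps.

\smallskip
\textbf{Step 1:} \emph{Truncating the pole.}
On $B^\circ$ we define
\[
v=R\,\big(\max(\Psi,\tfrac12\log R)-\log R\big).
\]
For large $R$, the function $v$ equals $-\frac12R\log R$ on $B_0$ and on $\{\rho\leq\rho_0\}$. Where $\Psi\geq\frac12\log R$ we have $\rho\geq c_0\sqrt R$. Proposition~\ref{prop:Psi} thus gives a constant $C_1$ such that
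\begin{equation}\label{eq:v+}
\dc v\geq-C_1\frac{R}{R+\rho^2}\,N.
\end{equation}
By \eqref{eq:A}, $v\leq-R$ on $\{\rho\leq R/A\}$ and $v\geq R$ on $\{\rho\geq AR\}$.

Let $\mu=2C_1\chi(A\rho/R)$, where $\chi\colon\R\to[0,1]$ is smooth, equals $1$ on $(-\infty,1/2]$, and vanishes on $[3/4,\infty)$. On $B^\circ\times T$ we set
\[
u_0=\max\Big\{\frac{\Gamma}{R},\ v+\mu\,\one_U|z|^2\Big\}.
\]
On the support of $\mu$ we have $v\leq-R$. By Lemma~\ref{lem:Gamma}(ii), the first entry is then strictly larger than the second near $T\setminus U$. Hence $u_0$ is locally Lipschitz. We claim that
\begin{equation}\label{eq:u0}
\dc u_0\geq-C\omega-\frac CR\,\g.
\end{equation}

By \eqref{eq:dw}, $|dw|^2\leq C(\omega+\g)$. The first entry therefore satisfies \eqref{eq:u0}, by Lemma~\ref{lem:Gamma}(i). We check the second entry near the points where it realizes the maximum.

Where $\rho\leq R/(2A)$, its complex Hessian is at least $-C_1N+2C_1|dz|^2$. Since $\ell(\xi)=dz-\ell(\vartheta)$, we have $N\leq2|dz|^2+C\omega$, so this is at least $-C\omega$.

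Where $\rho\geq R/(2A)$, inequality \eqref{eq:v+} gives $\dc v\geq-(C/R)\g$. Moreover, the first two derivatives of $\mu$ with respect to $\rho$ are $O(1/R)$, so that $\dc(\mu|z|^2)\geq-(C/R)(\omega+\g)$ on $B^\circ\times U$. This proves the claim.

\smallskip
\textbf{Step 2:} \emph{Extension to $X$.}
Since $\dc x_j^2\geq2|\partial x_j|^2$, we can choose $C_2$ independent of $R$ so that
\[
u_1=u_0+\frac{C_2}R\sum_jx_j^2
\]
satisfies $\dc u_1\geq-C\omega$. On $\{AR\leq\rho\leq2AR\}$ we have $u_0=v$, and so $0\leq u_1\leq CR$. Choose $C_3$, independent of $R$, so large that the psh function $p=C_3(\rho-\frac32AR)$ exceeds $u_1$ on $\{\rho=2AR\}$. Note that $p<u_1$ on $\{\rho=AR\}$. We define
\[
u=-C_3\rho+\begin{cases}u_1&\text{on }\{\rho\leq AR\},\\ \max(u_1,p)&\text{on }\{AR\leq\rho\leq2AR\},\\ p&\text{on }\{\rho\geq2AR\}.\end{cases}
\]
This function is constant near $\pi^{-1}(D)$. It thus extends to a Lipschitz function on $X$, and $\dc u\geq-C_4\omega$ with $C_4$ independent of $R$. Its derivatives along the fibres are those of $u_0$.

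\smallskip
\textbf{Step 3:} \emph{The energy.}
We have $|u_y|\leq|\Gamma_y|/R$ almost everywhere, so $\int_X|u_y|^2\leq C$ by Lemma~\ref{lem:Gamma}(iv).

Fix a point of $B_0$ and $y$ with $|y|\leq S/2$. By Lemma~\ref{lem:Gamma}(ii) and (iii),
\[
u_0\geq-1\ \text{ on }\{|z|=\delta\},\qquad u_0\leq-\tfrac12R\log R+2C_1\ \text{ on }\{|z|=\delta_1\}.
\]
It follows from \eqref{eq:annulus} that
\[
\int_{\delta_1<|z|<\delta}|u_z|^2\,dA\geq c_0\frac{(R\log R)^2}{MR^2\log R}=\frac{c_0\log R}M.
\]
We integrate over $B_0$ and over the ball $\{|y|\leq S/2\}$, whose volume is comparable to $M$. As $U$ is embedded in $T$, formula \eqref{eq:split} yields
\[
\cQ(u)\geq c_0\log R-C.
\]

It remains to regularize. The function $\tilde u=u/(2C_4)$ is continuous and satisfies $\omega+\dc\tilde u\geq\omega/2$. By Richberg's theorem \cite[I.5.21]{Dem12}, it is a uniform limit of functions $u_k\in\cH(\omega)$. Let $\omega_G$ be a Gauduchon metric and put $f_k=u_k-\tilde u$. Then
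\[
\int_X|\partial f_k|^2\wedge\omega_G^{n-1}=-\int_Xf_k\,\dc f_k\wedge\omega_G^{n-1}\leq2\|f_k\|_\infty\int_X\omega\wedge\omega_G^{n-1}\longrightarrow0.
\]
Hence $\cQ(u_k)\to\cQ(u)/(2C_4)^2$. Letting $R\to\infty$ completes the proof.
\end{proof}

\subsection{The lower volume}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
We take $\sigma=-1$ in Sect.~\ref{sect:aux}. Since $Q\leq0$, Lemma~\ref{lem:energy} and \eqref{eq:split} give
\begin{equation}\label{eq:bounded}
\int_X|u_z|^2\leq C\qquad\text{for all }u\in\cH(\omega).
\end{equation}
Suppose by contradiction that $v_-(X,\omega)>0$. Fix $\varepsilon\in(0,1)$, to be chosen in Step 3. The constants $C$ below do not depend on $\varepsilon$.

\smallskip
\textbf{Step 1:} \emph{The obstacle.}
Consider on $B^\circ$ the two functions
\[
v_1=C_1\sqrt R\,\big(\rho-\tfrac32\sqrt R\big)-\tfrac12R\log R,\qquad v_2=R(\Psi-\log R).
\]
On $\{\sqrt R\leq\rho\leq2\sqrt R\}$ we have $v_2=-\frac12R\log R+O(R)$. We can thus fix $C_1$ so that $v_1<v_2-R$ on $\{\rho=\sqrt R\}$ and $v_1>v_2+R$ on $\{\rho=2\sqrt R\}$.

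Let $v$ be the smooth function equal to $v_1$ on $\{\rho\leq\sqrt R\}$, to $v_2$ on $\{\rho\geq2\sqrt R\}$, and to a regularized minimum of $v_1$ and $v_2$ in between \cite[I.5.18]{Dem12}. For large $R$,
\[
v\geq-R\log R\ \text{ on }B^\circ,\qquad v\leq-\tfrac12R\log R\ \text{ on }B_0,\qquad v\geq R\ \text{ on }\{\rho\geq AR\}.
\]
Proposition~\ref{prop:Psi} gives $|\partial v|^2\leq CR\,\g$ and $\dc v\leq C\,\Xi$, where
\[
\Xi=\big(1+\sqrt R\,\one_{\{\rho\leq2\sqrt R\}}\big)\omega_B+N+\frac1R\,\g.
\]
Since $N^2=0$ and $N\leq C\g$, it follows from \eqref{eq:volumes} that
\begin{equation}\label{eq:Xi}
\int_{\{\rho\leq AR\}}\Xi^2\leq CR.
\end{equation}

On $B^\circ\times U$ we now set
\[
\tilde v=v+4R\log R\,\frac{|y|^2}{S^2},\qquad\eta=\frac{\varepsilon}{RM},\qquad\phi_0=\eta\log\big(|z|^2+e^{\tilde v/\eta}\big).
\]
For large $R$, the set $\{\phi_0\leq-1/2\}$ is a compact subset of $B^\circ\times U$. Indeed, it is contained in $\{\rho\leq AR,\ |y|\leq S/2,\ |z|^2\leq e^{-1/2\eta}\}$.

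Let $\chi$ be a smooth nondecreasing function with $\chi(t)=t$ for $t\leq-1$ and $\chi(t)=-3/4$ for $t\geq-1/2$. Then $\phi=\chi(\phi_0)$, extended by $-3/4$, is a smooth negative function on $X$. It agrees with $\phi_0$ to infinite order on $W=\{\phi\leq-1\}=\{\phi_0\leq-1\}$.

\smallskip
\textbf{Step 2:} \emph{The obstacle has small mass on $W$.}
We claim that
\begin{equation}\label{eq:small}
\int_{W\cap\{\omega_\phi\geq0\}}\omega_\phi^n\leq C_2\,\varepsilon,
\end{equation}
with $C_2$ independent of $\varepsilon$ and $R$.

Put $t=e^{\tilde v/\eta}$ and $\zeta=dz-\eta^{-1}z\,\partial\tilde v$. A direct computation gives
\[
\dc\phi_0=\frac{t}{|z|^2+t}\,\dc\tilde v+\frac{\eta t}{(|z|^2+t)^2}\,|\zeta|^2.
\]
Let $\vartheta'$ be the component of $\vartheta$ in $\ker\ell$. By \eqref{eq:dw},
\[
|dy|^2\leq2|\vartheta'|^2+C\g,\qquad\omega\leq C\big(\omega_B+N+|dz|^2+|\vartheta'|^2\big).
\]
In particular,
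\[
\dc\tilde v\leq C\big(\Xi+|\vartheta'|^2\big),\qquad|\partial\tilde v|^2\leq CR\big(\g+|\vartheta'|^2\big).
\]
On $W$ we have $\eta^{-2}|z|^2\leq\eta^{-2}e^{-1/\eta}\leq R^{-2}$, since $1/\eta\geq R$. Hence $|dz|^2\leq2|\zeta|^2+(C/R)(\g+|\vartheta'|^2)$ there. Combining these estimates, we obtain on $W$
\[
\omega_\phi\leq C\,\Xi+C|\vartheta'|^2+\Big(C+\frac{\eta t}{(|z|^2+t)^2}\Big)|\zeta|^2.
\]

The three summands have ranks at most $2$, $r-1$ and $1$. Modulo forms from the base, $\vartheta'$ equals $dy$. Modulo these forms and $dy$, the form $\zeta$ equals $dz$. At the points of $W$ where $\omega_\phi\geq0$, we therefore have
\[
\omega_\phi^n\leq C\Big(1+\frac{\eta t}{(|z|^2+t)^2}\Big)\,\Xi^2\wedge(|dy|^2)^{r-1}\wedge|dz|^2.
\]
The integral in $z$ over $\{|z|^2\leq e^{-1/\eta}\}$ contributes at most $C\eta$. The integral in $y$ contributes at most $CM$, and the base contributes at most $CR$ by \eqref{eq:Xi}. As $\eta MR=\varepsilon$, this proves \eqref{eq:small}.

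\smallskip
\textbf{Step 3:} \emph{A potential below the obstacle.}
Fix $\varepsilon$ so that $(C_2+1)\varepsilon<v_-(X,\omega)/2$. The form $\one_{\{\omega_\phi\geq0\}}\omega_\phi^n$ is continuous. By \eqref{eq:small}, it is dominated by a smooth positive volume form $\mu$ with $\int_W\mu\leq(C_2+1)\varepsilon$. Choose $\lambda>0$ with $e^{-\lambda}\int_X\mu<v_-(X,\omega)/2$. Theorem~\ref{thm:known}(iii) provides $u\in\cH(\omega)$ such that
\[
\omega_u^n=e^{\lambda(u-\phi)}\mu.
\]
At a maximum point of $u-\phi$ we have $0<\omega_u\leq\omega_\phi$, hence $\omega_u^n\leq\mu$. Therefore $u\leq\phi<0$ on $X$.

If we had $\sup_Xu\leq-2$, then $u-\phi\leq-1$ outside $W$, and
\[
v_-(X,\omega)\leq\int_X\omega_u^n\leq\int_W\mu+e^{-\lambda}\int_X\mu<v_-(X,\omega),
\]
which is absurd. Thus $-2<\sup_Xu<0$, and \eqref{eq:L1} gives $\|u\|_{L^1}\leq C$.

\smallskip
\textbf{Step 4:} \emph{The contradiction.}
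We lift $u$ to $B_0\times V$ and denote by $m(s)$ its mean over
\[
B_0\times\{|z|=s\}\times\{|y|\leq S/4\}.
\]
Put $L=\frac14R\log R$ and $\delta_2=e^{-L/2\eta}<\delta$. On $B_0\times\{|y|\leq S/4\}$ we have $\tilde v\leq-L$. Since $u\leq\phi$, it follows that
\[
m(\delta_2)\leq-L+1.
\]
The projection $Z\to T$ is at most $CM$-to-one, while the ball $\{|y|\leq S/4\}$ has volume comparable to $M$. The $L^1$ bound on $u$ thus yields $s_1\in[1/2,1]$ with $m(s_1)\geq-C$. For the same reason, \eqref{eq:annulus} and \eqref{eq:bounded} give
\[
|m(s_1)-m(\delta)|^2\leq C\log(1/\delta)\leq C\log R.
\]
On $U$ the projection is injective, so the same two inequalities give
\[
|m(\delta)-m(\delta_2)|^2\leq\frac CM\log\frac1{\delta_2}\leq\frac{CL}{\eta M}\leq\frac{C}{\varepsilon}\,R^2\log R.
\]
Altogether,
\[
\tfrac14R\log R\leq C+C\sqrt{\log R}+C\varepsilon^{-1/2}R\sqrt{\log R}.
\]
Since $\varepsilon$ is fixed, this is false for large $R$.
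\end{proof}

\section{The general case and examples}\label{sect:A}

\begin{proof}[Proof of Theorem~\ref{thmA}]
In view of Proposition~\ref{prop:suff}, it remains to deduce (2) from (1) and, when $r=1$, from the existence of a pluriclosed metric. There is nothing to prove if $d=1$, so we assume $d\geq2$. Fix $\ell\in V^*$ and put $\gamma=c(\ell)\cup\overline{c(\ell)}$.

Let $\Sigma\subset B$ be a smooth connected surface. Then $Y=\pi^{-1}(\Sigma)$ is a principal $T$-bundle over $\Sigma$ with Chern class of type $(1,1)$. If $X$ satisfies \eqref{H}, then $v_-(Y)>0$, and $v_+(Y)<+\infty$ by Theorem~\ref{thm:known}(ii). Parts (1) and (2) of Theorem~\ref{thmB} show that the form $Q$ of $Y$ vanishes identically. If instead $r=1$ and $X$ is pluriclosed, the same conclusion follows from Proposition~\ref{prop:elliptic}. In either case $\gamma\cdot\Sigma=0$.

If $d=2$, we are done. If $d\geq3$, we apply this to complete intersections of very ample divisors. By multilinearity,
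\begin{equation}\label{eq:num}
\gamma\cdot A_1\cdots A_{d-2}=0\qquad\text{for all }A_1,\dots,A_{d-2}\in\mathrm{NS}(B)_\R.
\end{equation}
By Lemma~\ref{lem:bundle}, $\gamma$ is a real combination of products of two divisor classes.

Let $H$ be an ample class, and write the Lefschetz decomposition $\gamma=\gamma_0+H\gamma_1$, with $H^{d-3}\gamma_0=0$. This decomposition is defined over $\mathbb Q$ and respects Hodge types, so $\gamma_1\in\mathrm{NS}(B)_\R$. By \eqref{eq:num}, $\gamma_1\cdot A\cdot H^{d-2}=0$ for all $A\in\mathrm{NS}(B)_\R$, and the Hodge index theorem gives $\gamma_1=0$.

Thus $\gamma$ is primitive. When $d=3$, this means that $\gamma=0$. When $d\geq4$, equation \eqref{eq:num} gives $\gamma^2\cdot H^{d-4}=0$, and then $\gamma=0$ by the Hodge--Riemann relations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
(1) The threefold $X_\tau$ is the elliptic bundle over $\mathbb P^1\times\mathbb P^1$ associated with $\mathcal O(-1,0)$ and $\mathcal O(0,-1)$ through the homomorphism
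\[
(\C^*)^2\to\C/2\pi i(\Z\tau+\Z),\qquad(t_1,t_2)\mapsto\tau\log t_1-\log t_2.
\]
For the standard linear form $\ell$ we find $Q(\ell)=-8\pi^2\Re\tau$, and Theorem~\ref{thmB}(3) applies.

\smallskip
(2) Each factor satisfies the volume condition by Theorem~\ref{thmA}, and the sum of two Gauduchon metrics is pluriclosed on the product. The product is a principal torus bundle over the product of the two curves. Let $\gamma_j(\ell_j)\in\C$ be the degree of the Chern class of $S_j$ evaluated on $\ell_j$. Then
\[
Q(\ell_1,\ell_2)=2\Re\big(\gamma_1(\ell_1)\overline{\gamma_2(\ell_2)}\big),
\]
which takes positive values. We conclude by Theorem~\ref{thmB}(1).

\smallskip
(3) A left-invariant complex structure makes the group $K$ a holomorphic principal $T$-bundle over a flag manifold $K/T$, where $T$ is a maximal torus \cite{Sam53,Wan54}. Let $\mathfrak t$ be the Lie algebra of $T$ and $\mathcal W$ the Weyl group. By Borel's theorem \cite{Bor53}, the Chern class gives identifications
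\[
H^2(K/T,\R)=\mathfrak t^*,\qquad H^4(K/T,\R)=\mathrm{Sym}^2\mathfrak t^*/(\mathrm{Sym}^2\mathfrak t^*)^{\mathcal W}.
\]
In particular $c$ is injective. By Theorem~\ref{thmA}, the volume condition therefore forces $r=1$, that is, $K$ has rank two.

In that case $c(\ell)\cup\overline{c(\ell)}$ is the class of the quadratic form $\ell\bar\ell$ on $\mathfrak t$. It vanishes exactly when $\ell\bar\ell$ is $\mathcal W$-invariant, that is, when the complex structure of $\mathfrak t$ is orthogonal for some bi-invariant metric. On the sum of the root spaces, the complex structure is orthogonal for every bi-invariant metric. The result follows from Theorem~\ref{thmA}.
\end{proof}

\end{document}
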